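\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\He}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sm}{\mathsf s}
\newcommand{\rs}{\mathsf r}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Optimal weights for the sublaplacian]{Optimal weights in uniform resolvent estimates for the Heisenberg sublaplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

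\begin{document}

\begin{abstract}
We characterize the cylindrical weights $w$ on the Heisenberg group $\He^d$, $d\ge1$, for which $w(\cL-\sigma)^{-1}w$ is bounded on $L^2$ uniformly in $\sigma$, where $\cL$ is the sublaplacian. They are exactly those whose square has bounded integrals along the vertical lines. In particular, the estimate holds for the critical Hardy weight, with no symmetry of the data and no loss of derivatives. We find the exact range of exponents, including the optimal spherical loss, in each of the estimates of Fanelli, Mizutani, Roncal and Schiavone for $\cL^s$ and $\cL_s$. As applications, we obtain the endpoint $p=2$ of M\"uller's restriction theorem and spectral stability for scale-critical complex potentials. We also show that the characterization is false for weights without symmetry.
\end{abstract}

\maketitle

\section{Introduction}

A resolvent bound which is uniform in the spectral parameter controls both the long-time behaviour of a Schr\"odinger flow and the spectrum of small non-self-adjoint perturbations of its generator. In this paper we study which weights give such a bound for the sublaplacian $\cL$ on the Heisenberg group $\He^d$, for its pure powers $\cL^s$, and for its conformally invariant powers $\cL_s$.

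It is useful to start from $\R^n$. By the work of Kato and Yajima \cite{KY} and Sugimoto \cite{Su},
\begin{equation}\label{eq:KY}
\sup_{\sigma\in\C\setminus[0,\infty)}\big\||x|^{-\mu}|D|^{1-\mu}(-\Delta-\sigma)^{-1}|D|^{1-\mu}|x|^{-\mu}\big\|<\infty,\qquad \tfrac12<\mu<\tfrac n2 .
\end{equation}
Kato's theory \cite{Ka} turns this into a smoothing estimate for $e^{i\tau\Delta}$. The case $\mu=1$ is the resolvent counterpart of Hardy's inequality. For general radial weights, Barcel\'o, Ruiz and Vega \cite{BRV} showed that the estimate at a fixed frequency is governed by the integrals of the weight along straight lines.

On $\He^d$ the Schr\"odinger flow does not disperse. Bahouri, G\'erard and Xu \cite{BGX} found solutions which are simply transported in the vertical variable $t$. The role of $|x|^{-1}$ is played by the Hardy weight $w_4(z,t)=|z|(|z|^4+t^2)^{-1/2}$ of Garofalo and Lanconelli \cite{GL}. Fanelli, Mizutani, Roncal and Schiavone \cite{FMRS} proved analogues of \eqref{eq:KY} for $w_4^\mu$ and related weights. For $w_4^\mu$ they need $1/2<\mu\le1$, and either a symmetry of the data, or $d\ge2$ and a loss $\jp N^{-\mu}$ of spherical derivatives. They left open whether this loss can be removed.

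We answer this question and show that, for cylindrical weights, the transported solutions and their translates are the only obstruction. Theorem \ref{thm:char} contains the equivalence
\[
\sup_{\sigma\in\C\setminus[0,\infty)}\|w(\cL-\sigma)^{-1}w\|<\infty
\quad\Longleftrightarrow\quad \esssup_{z}\int_\R w(z,t)^2\,dt<\infty .
\]
For $w_4$ the integral equals $\pi$, so no loss is needed. Theorem \ref{thm:range} gives the exact range of all the exponents in the main theorem of \cite{FMRS}. Theorem \ref{thm:sym} describes what happens when the weight is less symmetric.

\section{Main results}\label{sec:main}

Let $d\ge1$. We write points of $\He^d=\R^{2d}\times\R$ as $(z,t)$ with $z=(x,y)$, and use the left-invariant fields
\[
X_j=\partial_{x_j}+2y_j\partial_t,\qquad Y_j=\partial_{y_j}-2x_j\partial_t,\qquad T=\partial_t .
\]
Put $\nabla_\He=(X_1,\dots,Y_d)$, $z^\perp=(y,-x)$ and $N=z^\perp\cdot\partial_z$. Then
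\[
\cL=-\nabla_\He\cdot\nabla_\He=-\Delta_z-4NT-4|z|^2T^2 .
\]
The field $N$ generates the circle action $x+iy\mapsto e^{-i\vartheta}(x+iy)$ and commutes with $\cL$. Thus $L^2(\He^d)=\bigoplus_{m\in\Z}L^2_m$, where $L^2_m=\ker(N-im)$, and $\jp N$ acts on $L^2_m$ as $\jp m=(1+m^2)^{1/2}$.

The operator $\cL/(4|T|)$ has the eigenvalues $2k+d$, $k\ge0$. We denote its eigenprojections by $P_k$. Throughout the paper $s>0$ and
\begin{equation}\label{eq:H}
\cH=\cK^s,\qquad \cK=4|T|\sum_{k\ge0}\theta_kP_k,\qquad \theta_k\ge\Theta^{-1},\quad |\theta_k-(2k+d)|\le\Theta,
\end{equation}
for some $\Theta\ge1$. This covers $\cH=\cL^s$ for $s>0$ and $\cH=\cL_s$ for $0<s<d+1$; see Appendix \ref{app}.

A \emph{weight} is a measurable function $w:\He^d\to[0,\infty)$. It is \emph{cylindrical} if it depends only on $(|z|,t)$. We set
\[
[w]^2=\esssup_{z\in\R^{2d}}\int_\R w(z,t)^2\,dt .
\]
With $|(z,t)|_\He=(|z|^4+t^2)^{1/4}$, the weights considered in \cite{FMRS} are
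\[
w_1=\frac{w_3}{\jp z},\qquad w_2=(1+|z|^2+t^2)^{-1/2},\qquad w_3=\frac{|z|}{1+|(z,t)|_\He^2},\qquad w_4=\frac{|z|}{|(z,t)|_\He^2}.
\]

Let $\cD$ be the dense space of finite sums of elements of the $L^2_m$ whose $\cL$-spectrum is a compact subset of $(0,\infty)$. Let $G$ be a weight times a function of $\cL$ and $N$. We call $G$ \emph{$\cH$-smooth} if
\begin{equation}\label{eq:smooth}
\sm(G):=\sup_{f\in\cD,\ \|f\|=1}\int_\R\|Ge^{-i\tau\cH}f\|^2\,d\tau<\infty .
\end{equation}
We call $G$ \emph{$\cH$-supersmooth} if $G\cH^{-1/2}$ extends from $\cD$ to a bounded operator $B$ and
\begin{equation}\label{eq:super}
\rs(G):=\sup_{\sigma\in\C\setminus[0,\infty)}\|G(\cH-\sigma)^{-1}G^*\|<\infty .
\end{equation}
Here, as usual, $G(\cH-\sigma)^{-1}G^*$ means $B\cH(\cH-\sigma)^{-1}B^*$. Kato's theorem \cite[Theorem 5.1]{Ka}, applied to the bounded operators $G1_{[1/j,j]}(\cL)$, gives $\sm(G)\le2\rs(G)$.

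\begin{theorem}[Resolvent estimates -- cylindrical weights]\label{thm:char}
Let $d\ge1$, $0\le\beta<d$, let $w$ be a cylindrical weight, and let
\[
G=\jp N^{\beta/2}|z|^{-\beta}w\,\cL^{(s-1-\beta)/2}.
\]
The following are equivalent: $G$ is $\cH$-supersmooth; $G$ is $\cH$-smooth; $[w]<\infty$. Moreover,
\[
c\,[w]^2\le\sm(G)\le2\rs(G)\le C\,[w]^2
\]
with $c,C>0$ independent of $w$. If $\cH=\cL$ and $\beta=0$, so that $G=w$, then $C$ is an absolute constant.
\end{theorem}

\begin{theorem}[Resolvent estimates -- exact ranges]\label{thm:range}
Let $d\ge1$ and $\mu,\gamma\in\R$. Each of the following operators is $\cH$-supersmooth in the stated range, and is not even $\cH$-smooth outside it.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G=w_j^\mu\jp\cL^{(s-1)/2}$, where $j\in\{1,2\}$ and $s\le1$: the range is $\mu>\frac12$.
\item $G=\jp N^{-\gamma}w_3^\mu\cL^{s/2}\jp\cL^{-1/4}$: the range is $\mu>\frac12$, $\gamma\ge\frac14$.
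\item $G=\jp N^{-\gamma}w_4^\mu\cL^{(s-\mu)/2}$: the range is $\frac12<\mu<d+1$, $\gamma\ge\frac{1-\mu}2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.1]{FMRS}, (i) is proved for $\mu=s\in(\frac12,1]$, and (ii) and (iii) for $\gamma=\mu\in(\frac12,1]$. All cases except that of $w_1$ require $d\ge2$ there. We see that the spherical loss can be removed in (iii) precisely when $\mu\ge1$, and that it turns into a gain for $\mu>1$. It can never be removed in (ii). The range of $\mu$ in (iii) is that of \eqref{eq:KY}, with $n$ replaced by the homogeneous dimension $2d+2$.
\end{remark}

It is natural to ask whether $[w]<\infty$ characterizes all admissible weights. It does not.

\begin{theorem}[Weights with less symmetry]\label{thm:sym}
Let $d\ge1$, let $w$ be a weight, and let $G=w\cL^{(s-1)/2}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G$ is $\cH$-smooth, then $[w]<\infty$.
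\item If $w$ is invariant under the circle action and $[w]<\infty$, then $G$ is $\cH$-smooth.
\item If $\cH=\cL^s$, there is a bounded weight $w$ with $[w]<\infty$ such that $G$ is not $\cH$-smooth.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=1$, circle-invariant weights are cylindrical. For $d\ge2$, we do not know whether $G$ is supersmooth in case (ii). We also do not compute the numerical values of our constants.
\end{remark}

\subsection{Smoothing effect and spectral stability}
Theorems \ref{thm:char} and \ref{thm:range} already contain the smoothing estimates \eqref{eq:smooth}. Weights depending only on $t$ give the following bounds.

\begin{theorem}[Endpoint estimates for general data]\label{thm:endpoint}
There is an absolute constant $C$ such that, for all $d\ge1$, $\sigma\in\C\setminus[0,\infty)$ and Schwartz functions $f$, $F$,
\begin{align}
\|(\cL-\sigma)^{-1}f\|_{L^\infty_tL^2_z}&\le C\|f\|_{L^1_tL^2_z},\label{eq:end1}\\
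\|e^{-i\tau\cL}f\|_{L^\infty_tL^2_{\tau,z}}&\le C\|f\|,\label{eq:end2}\\
\Big\|\int_0^\tau e^{-i(\tau-\tau')\cL}F(\tau')\,d\tau'\Big\|_{L^\infty_tL^2_{\tau,z}}&\le C\|F\|_{L^1_tL^2_{\tau,z}}.\label{eq:end3}
\end{align}
\end{theorem}

\begin{proof}
Let $a(t)$ and $b(t)$ be bounded probability densities on $\R$, and let $w=(a+b)^{1/2}$. Theorem \ref{thm:char} bounds $\sm(w)$ and $\rs(w)$ by an absolute constant. Taking the supremum over $b$ in \eqref{eq:smooth} gives \eqref{eq:end2}. For \eqref{eq:end1}, normalize $\|f\|_{L^1_tL^2_z}=1$ and choose $a(t)=\|f(\cdot,t)\|_{L^2_z}$. Then $\|f/w\|\le1$, so $\|b^{1/2}(\cL-\sigma)^{-1}f\|\le\rs(w)$, and we again take the supremum over $b$. Finally, \eqref{eq:super} implies that the Duhamel operator, multiplied by $w$ on both sides, is bounded on $L^2(\R\times\He^d)$ with norm $\lesssim\rs(w)$; see \cite[Section 2]{DA}. The same argument then gives \eqref{eq:end3}.
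\end{proof}

By Stone's formula, \eqref{eq:end1} shows that the spectral density of $\cL$ maps $L^1_tL^2_z$ to $L^\infty_tL^2_z$, uniformly in the energy.

\begin{theorem}[Spectral stability]\label{thm:stab}
Let $1\le s<d+1$. There is $c_0>0$, absolute if $\cH=\cL$, with the following property. Suppose that $V:\He^d\to\C$ is measurable and $|V|\le|z|^{2-2s}w^2$, where $w$ is cylindrical and $[w]^2\le c_0$. Then the form sum $\cH+V$ is $m$-sectorial, has spectrum $[0,\infty)$, and has no eigenvalues.
\end{theorem}

\begin{proof}
Write $V=V_1V_2$ with $|V_1|=|V_2|=|V|^{1/2}$. If $c_0$ is small, Theorem \ref{thm:char} with $\beta=s-1$ gives $\|V_1(\cH-\sigma)^{-1}V_2\|\le\frac12$ for all $\sigma\notin[0,\infty)$. Letting $\sigma\uparrow0$ gives $|V|\le\frac12\cH$ as forms, so the form sum is $m$-sectorial. By \cite[Theorem 3]{HK}, a uniform bound less than $1$ on the Birman--Schwinger operator implies that $\cH+V$ has the same spectrum as $\cH$ and no new eigenvalues.
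\end{proof}

For $\cH=\cL$ this applies when $|V|\le c_0\pi^{-1}w_4^2$. It also applies when $|V|\le a(t)$ with $\|a\|_{L^1}\le c_0$, with no decay in $z$. For $s<1$, no nonzero weight is $\cH$-smooth; see Remark \ref{rem:s}.

\subsection{Known results}
M\"uller \cite{Mu} proved that the spectral density of $\cL$ maps $L^1_tL^p_z$ to $L^\infty_tL^{p'}_z$ for $1\le p<2$. Bahouri, Barilari and Gallagher \cite{BBG} proved mixed-norm Strichartz estimates for cylindrical data, including \eqref{eq:end2} by a separate argument. Barilari and Flynn \cite{BF} removed the symmetry assumption, but their result excludes this endpoint, where the sum over $k$ diverges logarithmically. Theorem \ref{thm:endpoint} settles the endpoint in both problems.

The resolvent bound with weight $w_4$ was obtained for radial solutions in \cite{FMRS0}, and on $\ker N$ in \cite[Theorem 2.4]{FMRS}. Spectral stability is proved in \cite[Theorem 2.10]{FMRS} for $s=1$ and $|V|\le Cw_1^2$ or $|V|\le Cw_2^2$. The results of \cite{FMRS} have explicit constants, and its resolvent estimates hold for an abstract class of operators larger than \eqref{eq:H}. We do not recover these two features.

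We borrow from \cite{FMRS} the use of the generator of dilations and its estimate by Hardy's inequality. Lemma \ref{lem:dil} is an endpoint form of that argument, in the spirit of Jensen and Perry \cite{JP}.

\subsection{Organization of the paper}
Section \ref{sec:core} proves a resolvent estimate in mixed norms, which is the main step. Section \ref{sec:proofs} deduces the positive results and constructs the examples. Appendix \ref{app} checks \eqref{eq:H} for the fractional powers.

\subsection{Notation}
We write $\|\cdot\|$ for $L^2$ norms and operator norms. The symbols $\lesssim$ and $\sim$ hide constants. In Section \ref{sec:core} these depend only on $\Theta$. In Section \ref{sec:proofs} they may also depend on $d$, $s$ and the fixed exponents and symbols, but never on $m$ or the spectral parameter. With $z=r\omega$ and $\omega\in S^{2d-1}$, we set
\begin{align*}
\|f\|_\cX^2&=\int_0^\infty\Big(\int_\R\|f(r\,\cdot,t)\|_{L^2_\omega}\,dt\Big)^2r^{2d-1}dr,\\
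\|u\|_{\cX'}^2&=\int_0^\infty\esssup_t\|u(r\,\cdot,t)\|_{L^2_\omega}^2\,r^{2d-1}dr .
\end{align*}
These norms are dual to each other. For $f\in L^2_m$ it suffices to test against $u\in L^2_m$, since the test functions can be taken to be cylindrical multiples of $f$. If $w$ is cylindrical, then
\begin{equation}\label{eq:wX}
\|wf\|_\cX\le[w]\|f\|,\qquad\|wu\|\le[w]\|u\|_{\cX'} .
\end{equation}

\section{A mixed-norm uniform resolvent estimate}\label{sec:core}

We first diagonalize $\cL$. Under $\hat f(z,\lambda)=\int e^{-i\lambda t}f(z,t)\,dt$ it becomes
\[
\cL_\lambda=-\Delta_z-4i\lambda N+4\lambda^2|z|^2 .
\]
Choose an orthonormal basis $(\mathcal Y_\iota)$ of spherical harmonics on $S^{2d-1}$ consisting of eigenfunctions of $N$. Expand
\[
f(r\omega,t)=\sqrt2\,r^{1-d}\sum_\iota f^\iota(r^2,t)\mathcal Y_\iota(\omega),\qquad \|f\|^2=\sum_\iota\int_\R\int_0^\infty|f^\iota(v,t)|^2\,dv\,dt .
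\]
Suppose that $\mathcal Y_\iota$ has degree $\ell$ and $N\mathcal Y_\iota=im\mathcal Y_\iota$. Put $\nu=\ell+d-1$, so that $|m|\le\ell\le\nu$. On this component
\[
\cL_\lambda=4\Big(-\partial_vv\partial_v+\frac{\nu^2}{4v}+\lambda^2v+m\lambda\Big).
\]
The case $\lambda<0$ reduces to $\lambda>0$ on replacing $(m,\lambda)$ by $(-m,-\lambda)$. So let $\lambda>0$, and set
\[
\varphi_n(\xi)=\Big(\frac{n!}{\Gamma(n+\nu+1)}\Big)^{1/2}\xi^{\nu/2}e^{-\xi/2}L^\nu_n(\xi),\qquad
\psi_{n,\lambda}(v)=(2\lambda)^{1/2}\varphi_n(2\lambda v).
\]
The $\psi_{n,\lambda}$, $n\ge0$, form an orthonormal basis of $L^2(0,\infty)$, and $\cL_\lambda\psi_{n,\lambda}=4c_n\lambda\psi_{n,\lambda}$, where
\[
b_n=2n+\nu+1,\qquad c_n=b_n+m,\qquad 2n+1\le c_n\le2b_n .
\]
Each $c_n$ is of the form $2k+d$, and we write $\vartheta_n$ for the corresponding $\theta_k$. Then $|\vartheta_n-c_n|\le\Theta$ and $\vartheta_n\sim c_n$.

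With $a_n=\sqrt{n(n+\nu)}$, the recurrence relations of the Laguerre polynomials \cite[Section 5.1]{Sz} read
\begin{equation}\label{eq:rec}
(\xi-b_n)\varphi_n=-a_{n+1}\varphi_{n+1}-a_n\varphi_{n-1},\qquad
2\lambda\partial_\lambda\psi_{n,\lambda}=a_{n+1}\psi_{n+1,\lambda}-a_n\psi_{n-1,\lambda}.
\end{equation}

\begin{theorem}\label{thm:core}
Let $\alpha=\sum_k\alpha_kP_k$ with $|\alpha_k|\le1$, let $E>0$ and $\ep\in\R\setminus\{0\}$. For $f_1,f_2\in L^2\cap\cX$,
\begin{align}
\|\cL^{-1/2}f_1\|&\lesssim\|f_1\|_\cX,\label{eq:hardy}\\
|\jp{\alpha(\cK-E-i\ep)^{-1}f_1,f_2}|&\lesssim\|f_1\|_\cX\|f_2\|_\cX .\label{eq:core}
\end{align}
\end{theorem}

The mechanism is that different values of $n$ resonate at different distances from the $t$-axis. The next two lemmas make this uniform in $\nu$ and $m$. Put
\[
\Omega(q)=\min\{q,q^{-1}\}^{1/8},\qquad D_n=(b_nc_n)^{1/2}\ge1,\qquad
\Omega_n(\xi)=\Omega\Big(\frac\xi{b_n}\Big)\Big(1+\frac{|\xi-b_n|}{D_n}\Big)^{-2}.
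\]
Note that $\Omega(qq')\ge\Omega(q)\Omega(q')$, that $\int_0^\infty\Omega(q)\,dq/q=16$, and that $a_n\le a_{n+1}\le D_n$.

\begin{lemma}\label{lem:loc}
For $n,j\ge0$ with $|j-n|\le1$,
\[
\int_0^\infty\Omega(\xi/b_n)^{-2}\varphi_j^2\,d\xi\lesssim1,\qquad\int_0^\infty\Omega_n^{-1}\varphi_j^2\,d\xi\lesssim1 .
\]
\end{lemma}

\begin{proof}
Since $b_j\sim b_n$, we may take $j=n$ in the first bound. By \eqref{eq:rec}, $\int\xi\varphi_n^2=b_n$, and hence $\int(\xi/b_n)^{1/4}\varphi_n^2\le1$.

The generating function of the Laguerre polynomials gives $L^\nu_n=\sum_{i\le n}\frac{(1/4)_{n-i}}{(n-i)!}L_i^{\nu-1/4}$, where $(\cdot)_i$ is the rising factorial. By orthogonality,
\[
\int_0^\infty\xi^{-1/4}\varphi_n^2\,d\xi=\sum_{i=0}^n\Big(\frac{(1/4)_{n-i}}{(n-i)!}\Big)^2\frac{n!\,\Gamma(i+\nu+3/4)}{i!\,\Gamma(n+\nu+1)}
\lesssim\sum_{i=0}^n\frac{(i+\nu+1)^{-1/4}}{(n-i+1)^{3/2}} .
\]
Here we used Stirling's formula and the fact that $\Gamma(i+\nu+1)/i!$ is nondecreasing in $i$. As $n+\nu+1\le(n-i+1)(i+\nu+1)$, the last sum is $\lesssim b_n^{-1/4}$. This proves the first bound.

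For $|i-n|\le2$, the function $(\xi-b_n)\varphi_i$ is a combination of $\varphi_{i-1},\varphi_i,\varphi_{i+1}$ with coefficients $O(D_n)$, by \eqref{eq:rec}. Hence $\|(\xi-b_n)^2\varphi_j\|\lesssim D_n^2$. The second bound follows from this and the first by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:nonres}
For $\kappa\ge0$ and $h\in L^2(0,\infty)$,
\[
\sum_{n\ge0}\frac{|\jp{h,\varphi_n}|^2}{1+|c_n-\kappa|}\lesssim\int_0^\infty|h(\xi)|^2\,\Omega\Big(\frac\xi{\kappa+\nu+1}\Big)d\xi .
\]
\end{lemma}

\begin{proof}
Let $\Lambda_n=1+|c_n-\kappa|$, $b_*=\kappa+\nu+1$ and $\Omega_*(\xi)=\Omega(\xi/b_*)$. We have $b_n\le|c_n-\kappa|+b_*\le\Lambda_nb_*$ and $b_*\le|c_n-\kappa|+3b_n\le3\Lambda_nb_n$. Lemma \ref{lem:loc} therefore gives $\|\Omega_*^{-1}\varphi_n\|\lesssim\Lambda_n^{1/8}$. Since $c_{n+1}-c_n=2$,
\[
\sum_n\Lambda_n^{-2}|\jp{h,\varphi_n}|^2\lesssim\sum_n\Lambda_n^{-7/4}\|\Omega_*h\|^2\lesssim\|\Omega_*h\|^2 .
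\]
This says that $\Lambda^{-2}\lesssim\Omega_*^2$ as operators, where $\Lambda\varphi_n=\Lambda_n\varphi_n$. The square root is operator monotone, so $\Lambda^{-1}\lesssim\Omega_*$.
\end{proof}

We also need the elementary bound
\begin{equation}\label{eq:dir}
\Big|\int_{-h}^h\frac{e^{iut}}{u-i\ep}\,du\Big|\lesssim1\qquad(h>0,\ t\in\R,\ \ep\ne0).
\end{equation}
Indeed, the imaginary part of $(u-i\ep)^{-1}$ has $L^1$ norm $\pi$. The real part contributes $2i\int_0^h\frac{\sin ut}{u}\frac{u^2}{u^2+\ep^2}du$, which is bounded by the second mean value theorem.

\begin{proof}[Proof of Theorem \ref{thm:core}]
By dilation we may assume $E=4$, and we write $4\ep$ in place of $\ep$. For $j=1,2$ let $F_j^\iota(v)=\int|f_j^\iota(v,t)|\,dt$. Minkowski's inequality gives $\sum_\iota\|F_j^\iota\|^2\le\|f_j\|_\cX^2$. So it suffices to treat one component and $\lambda>0$, and to prove the bounds with $\|F^\iota_j\|$ in place of $\|f_j\|_\cX$. We drop the index $\iota$ and note that $|\hat f_j(v,\lambda)|\le F_j(v)$. Put $g_{j,n}(\lambda)=\jp{\hat f_j(\cdot,\lambda),\psi_{n,\lambda}}$. Then \eqref{eq:core} follows from
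\begin{equation}\label{eq:goal}
\sum_n\Big|\int_0^\infty\frac{g_{1,n}(\lambda)\overline{g_{2,n}(\lambda)}}{\vartheta_n\lambda-1-i\ep}\,d\lambda\Big|\lesssim\|F_1\|\|F_2\| .
\end{equation}

\emph{Step 1: the nonresonant part.}
Let $\eta\in\{0,1\}$. Lemma \ref{lem:nonres} with $\kappa=\eta/\lambda$ yields
\begin{equation}\label{eq:NR}
\int_0^\infty\sum_n\frac{|g_{j,n}(\lambda)|^2}{\lambda+|c_n\lambda-\eta|}\,d\lambda
\lesssim\int_0^\infty F_j(v)^2\int_0^\infty\Omega\Big(\frac{2\lambda v}{\eta/\lambda+\nu+1}\Big)\frac{d\lambda}\lambda\,dv\le16\|F_j\|^2 .
\end{equation}
The last step holds because the argument $q$ of $\Omega$ is increasing in $\lambda$, with $dq/q\ge d\lambda/\lambda$. For $\eta=0$ this proves \eqref{eq:hardy}.

Define the resonant windows
\[
I_n=\{\lambda:|\vartheta_n\lambda-1|\le1/(2c_n)\}.
\]
Outside $I_n$ we have $|\vartheta_n\lambda-1|\gtrsim\lambda$, as one sees by separating the cases $\vartheta_n\lambda\le2$ and $\vartheta_n\lambda>2$. Since $|\vartheta_n-c_n|\le\Theta$, it follows that $|\vartheta_n\lambda-1|\gtrsim\lambda+|c_n\lambda-1|$ there. By \eqref{eq:NR} with $\eta=1$ and the Cauchy--Schwarz inequality, the regions $\lambda\notin I_n$ contribute $\lesssim\|F_1\|\|F_2\|$ to \eqref{eq:goal}.

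\emph{Step 2: one resonant window.}
Let $\mathcal B_n$ be the integral over $I_n$ in \eqref{eq:goal}. Set
\[
Q_{j,n}(\lambda)=\Big(\int_0^\infty F_j(v)^2\,\Omega_n(2\lambda v)\,dv\Big)^{1/2}.
\]
We claim that
\begin{equation}\label{eq:window}
|\mathcal B_n|\lesssim\frac{D_n}{c_n}\int_{I_n}Q_{1,n}(\lambda)Q_{2,n}(\lambda)\frac{d\lambda}\lambda .
\end{equation}
By Lemma \ref{lem:loc} and \eqref{eq:rec},
\begin{equation}\label{eq:Q}
\jp{F_j,|\psi_{n,\lambda}|}\lesssim Q_{j,n}(\lambda),\qquad\jp{F_j,|\lambda\partial_\lambda\psi_{n,\lambda}|}\lesssim D_nQ_{j,n}(\lambda).
\end{equation}
Parametrize $I_n$ by $\lambda(u)=(1+u)/\vartheta_n$ with $|u|\le1/(2c_n)$. Write $Q(u)=(Q_{1,n}Q_{2,n})(\lambda(u))$ and
\[
p(u,u')=\jp{\hat f_1(\cdot,\lambda(u)),\psi_{n,\lambda(u')}}\,\overline{\jp{\hat f_2(\cdot,\lambda(u)),\psi_{n,\lambda(u')}}} .
\]
Then $\vartheta_n\mathcal B_n=\int p(u,u)(u-i\ep)^{-1}du$. By \eqref{eq:Q}, $|p(u,u')|\lesssim Q(u')$ and $|\partial_{u'}p(u,u')|\lesssim D_nQ(u')$.

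Let $h=1/(4D_n)$, which is at most $1/(2c_n)$. The region $|u|\ge h$ contributes $\lesssim D_n\int Q\,du$ to $\vartheta_n\mathcal B_n$.

For $|u|\le h$ we have $|u\xi|\le\frac14|\xi-b_n|+\frac14D_n$, because $b_n\le D_n^2$. Hence $\Omega_n((1+u)\xi)\sim\Omega_n(\xi)$ and $Q(u)\sim Q(0)$. It follows that
\[
\int_{-h}^h\frac{|p(u,u)-p(u,0)|}{|u|}\,du\lesssim hD_nQ(0)\lesssim Q(0).
\]
Next let $\phi_j(t)=\jp{f_j(\cdot,t),\psi_{n,\lambda(0)}}$. By \eqref{eq:Q}, $\|\phi_j\|_{L^1}\lesssim Q_{j,n}(\lambda(0))$. Moreover,
\[
p(u,0)=\iint e^{i\lambda(u)(t'-t)}\phi_1(t)\overline{\phi_2(t')}\,dt\,dt' .
\]
So \eqref{eq:dir} gives $|\int_{-h}^hp(u,0)(u-i\ep)^{-1}du|\lesssim Q(0)$. Finally, $Q(0)\lesssim D_n\int_{-h}^hQ\,du$. Since $\vartheta_n\sim c_n$ and $du\sim d\lambda/\lambda$, this proves \eqref{eq:window}.

\emph{Step 3: summation of the windows.}
By \eqref{eq:window} and the Cauchy--Schwarz inequality, it remains to prove that
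\begin{equation}\label{eq:sum}
\sup_{v>0}\sum_n\frac{D_n}{c_n}\int_{I_n}\Omega_n(2\lambda v)\frac{d\lambda}\lambda\lesssim1 .
\end{equation}
On $I_n$ we have $|\lambda^{-1}-c_n|\lesssim1$ and $\lambda^{-1}\sim c_n$. In particular the $I_n$ have bounded overlap. Fix $v$ and define
\[
b(\lambda)=\max\{\lambda^{-1}-m,1\},\qquad q(\lambda)=\frac{2\lambda v}{b(\lambda)},\qquad\delta(\lambda)=(\lambda b(\lambda))^{-1/2}.
\]
On $I_n$ we have $|b-b_n|\lesssim1$. Hence $b\sim b_n$ and $\delta\sim c_n/D_n=D_n/b_n$ there. The sum in \eqref{eq:sum} is therefore bounded by a constant times
\[
\int_0^\infty\frac{\Omega(q)}\delta\Big(1+\frac{|q-1|}\delta\Big)^{-2}\frac{d\lambda}\lambda .
\]
Since $b$ is nonincreasing, $q$ is increasing and $d\lambda/\lambda\le dq/q$. Where $q\notin[\frac12,2]$ the integrand is at most $\Omega(q)$, so this part is at most $16$. On the interval where $q\in[\frac12,2]$, each of the nondecreasing factors $\lambda$ and $1/b$ of $q$ varies by a factor of at most $4$. Thus $\delta$ is comparable to a constant $\delta_0$ there, and this part is
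\[
\lesssim\int_\R\delta_0^{-1}\big(1+|q-1|/\delta_0\big)^{-2}dq=2 .
\]
This proves \eqref{eq:sum} and the theorem.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

We begin with four lemmas. Put $\rho_k=(2k+d)/\theta_k\sim1$, so that $\cL=\rho_k\cK$ on the range of $P_k$. Fix $\chi\in C_0^\infty(0,\infty)$ equal to $1$ near $1$. We denote by $\cR_E$ any operator of the form
\[
\cR_E=\alpha\,\chi(\cK/E)(\cK-E-i\ep)^{-1},\qquad0<|\ep|\le E,
\]
with $\alpha$ as in Theorem \ref{thm:core}. For $K>0$ we have $|\chi(K/E)-1|\,|K-E|^{-1}\lesssim K^{-1}$. So \eqref{eq:hardy} and \eqref{eq:core} give
\begin{equation}\label{eq:RX}
|\jp{\cR_Ef,g}|\lesssim\|f\|_\cX\|g\|_\cX,\qquad f,g\in L^2\cap\cX .
\end{equation}
The same holds with $\chi$ replaced by any other function in $C_0^\infty(0,\infty)$ taking the value $1$ at $1$.

By a \emph{symbol} we mean a positive $\Phi\in C^1(0,\infty)$ with $|E\Phi'(E)|\lesssim\Phi(E)$. Cylindrical weights preserve each $L^2_m$, so we can estimate one $m$ at a time.

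\begin{lemma}\label{lem:red}
Let $W$ be a cylindrical weight and $\Phi$ a symbol. Suppose that, on $L^2_m$,
\begin{equation}\label{eq:two}
\|W\Phi(\cL)\cL^{-1/2}\|^2\le M,\qquad\Phi(E)^2\|W\cR_EW\|\le M
\end{equation}
for all $E>0$ and all $\cR_E$. Then the restriction of $G=W\Phi(\cL)\cL^{(s-1)/2}$ to $L^2_m$ satisfies $\rs(G)\lesssim M$.
\end{lemma}

\begin{proof}
Let $B_0$ be the closure of $W\Phi(\cL)\cL^{-1/2}$. Then $G(\cH-\sigma)^{-1}G^*=B_0\cL^s(\cH-\sigma)^{-1}B_0^*$. If $|\arg\sigma|\ge\frac\pi4\min\{1,s\}$, the middle factor is uniformly bounded, and we are done.

Otherwise $\sigma=\zeta^s$ with $\zeta=E+i\ep$ and $|\arg\zeta|<\frac\pi4\min\{1,s^{-1}\}$. Define $\cR_E$ with the coefficients $\alpha_k=s^{-1}\rho_k^{s-1}\Phi(\rho_kE)^2/\Phi(E)^2$. They are bounded, which is all that matters. Set
\[
S=\cL^s(\cH-\sigma)^{-1}-\Phi(E)^2\cL\,\Phi(\cL)^{-2}\cR_E .
\]
On the range of $P_k$, at the spectral value $\cK=K$ and with $u=\zeta/K$, the operator $S$ has the symbol
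\[
\rho_k^s\Big(\frac1{1-u^s}-\frac1{s(1-u)}\Big)+\frac{\rho_k^s}{s(1-u)}\Big(1-\frac{\Phi(\rho_kE)^2}{\Phi(\rho_kK)^2}\chi(K/E)\Big).
\]
The first term is bounded in our sector, its singularity at $u=1$ being removable. The last bracket is $O(\min\{1,|K-E|/E\})=O(|1-u|)$. Hence $\|S\|\lesssim1$. Since
\[
G(\cH-\sigma)^{-1}G^*=B_0SB_0^*+\Phi(E)^2W\cR_EW,
\]
the lemma follows.
\end{proof}

For $\beta,b>0$ let $J_b=\Gamma(\beta/2)^{-1}\int_0^b\tau^{\beta/2-1}e^{-\tau\cL}d\tau$. These operators are bounded and self-adjoint, and $J_bf\to\cL^{-\beta/2}f$ for $f\in\cD$ as $b\to\infty$.

\begin{lemma}\label{lem:heat}
Let $0<\beta<d$. For $u\in L^2_m$, uniformly in $b$ and $m$,
\[
\big\||z|^{-\beta}J_bu\big\|_{\cX'}\lesssim\jp m^{-\beta/2}\|u\|_{\cX'} .
\]
\end{lemma}

\begin{proof}
We have $e^{-\tau\cL}u=u*\mathsf p_\tau$, where $\mathsf p_\tau(z,t)=\tau^{-d-1}\mathsf p(z/\sqrt\tau,t/\tau)$ and $\mathsf p$ is a Schwartz function \cite[Chapter 1]{FS}. Let $\mathsf q=(1+|z|^4+t^2)^{-d-1}$, and define $\mathsf q_\tau$ in the same way.

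Since $N=z^\perp\cdot\nabla_\He-2|z|^2T$, the operator $N^d$ is a finite sum of terms $P(z)Z$. Here $P$ is a homogeneous polynomial of some degree $l\le2d$, and $Z$ is left-invariant and homogeneous of the same degree $l$. Using $Z(u*\mathsf p_\tau)=u*Z\mathsf p_\tau$ and $Ne^{-\tau\cL}u=ime^{-\tau\cL}u$, we get
\[
|e^{-\tau\cL}u|\lesssim\min\big\{1,\jp m^{-d}(1+|z|^2/\tau)^d\big\}\,|u|*\mathsf q_\tau .
\]

Let $U(z)=\esssup_t\|u(|z|\,\cdot,t)\|_{L^2_\omega}$ and $\bar{\mathsf q}_\tau(z)=\int\mathsf q_\tau\,dt$. The unitary group of $\C^d$ acts by automorphisms, preserves $\mathsf q$, and is transitive on spheres. Minkowski's inequality for the $L^2$ norm over this group gives
\[
\|(|u|*\mathsf q_\tau)(|z|\,\cdot,t)\|_{L^2_\omega}\le(U*\bar{\mathsf q}_\tau)(z),
\]
with the Euclidean convolution on the right.

We now integrate in $\tau$. For $\tau\le|z|^2$ we bound $U*\bar{\mathsf q}_\tau$ by the Hardy--Littlewood maximal function $\mathcal MU$. For $\tau\ge|z|^2$ we use $\int_0^\infty\tau^{\beta/2-1}\bar{\mathsf q}_\tau\,d\tau=c|z|^{\beta-2d}$. The result is
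\[
|z|^{-\beta}\esssup_t\|J_bu(|z|\,\cdot,t)\|_{L^2_\omega}\lesssim\jp m^{-\beta/2}\mathcal MU(z)+\jp m^{-d}|z|^{-\beta}\big(|\cdot|^{\beta-2d}*U\big)(z).
\]
Both operators on the right are bounded on $L^2(\R^{2d})$. For the second, this is the Stein--Weiss inequality \cite{SW}, valid for $0<\beta<d$.
\end{proof}

\begin{lemma}\label{lem:dil}
For $f,g\in L^2_m$ with $f/w_4,\,g/w_4\in L^2$,
\[
|\jp{\cR_Ef,g}|\lesssim\Big(\frac{\jp m}E\Big)^{1/2}\big(\|f\|\,\|f/w_4\|\,\|g\|\,\|g/w_4\|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By dilation we may take $E=1$. Let $A$ be the self-adjoint generator of dilations,
\[
iA=z\cdot\nabla_\He+2tT+d+1 .
\]
It commutes with $N$ and each $P_k$, and $e^{-i\tau A}\cK e^{i\tau A}=e^{2\tau}\cK$. Consequently $\cK^{-i\eta}A\cK^{i\eta}=A-2\eta$.

Write $\chi(e^u)(e^u-1-i\ep)^{-1}=\int\mathsf k(\eta)e^{i\eta u}d\eta$, with $\mathsf k$ a Schwartz function. The left side differs from $1_{[-1,1]}(u)(u-i\ep)^{-1}$ by a uniformly bounded function supported in a fixed compact set. So $|\mathsf k|\lesssim1$ by \eqref{eq:dir}.

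Choose a real $\psi\in C_0^\infty(0,\infty)$ with $\psi(\cL)\chi(\cK)=\chi(\cK)$. Let $\tilde f=\psi(\cL)f$, $\tilde g=\psi(\cL)g$ and $\Pi_j=1_{[j,j+1)}(A)$. Then $\Pi_{j'}\alpha\cK^{i\eta}\Pi_j$ vanishes unless $|j'-j+2\eta|<1$. Therefore
\begin{equation}\label{eq:besov}
|\jp{\cR_1f,g}|\lesssim\int_\R|\jp{\alpha\cK^{i\eta}\tilde f,\tilde g}|\,d\eta\le\sum_j\|\Pi_j\tilde f\|\sum_{j'}\|\Pi_{j'}\tilde g\| .
\end{equation}
Apply the Cauchy--Schwarz inequality with the weight $1+j^2/\Lambda^2$, where $\Lambda=\|\jp A\tilde f\|/\|\tilde f\|\ge1$. It gives $\sum_j\|\Pi_j\tilde f\|\lesssim(\|\tilde f\|\,\|\jp A\tilde f\|)^{1/2}$. It thus suffices to prove
\begin{equation}\label{eq:Af}
\|\jp A\tilde f\|\lesssim\jp m^{1/2}\|f/w_4\| .
\end{equation}

On $L^2_m$ we have $4\lambda^2|z|^2\le\cL_\lambda-4m\lambda\le(1+|m|)\cL_\lambda$, because $4|\lambda|\le\cL_\lambda$. Hence $\||z|Tu\|\lesssim\jp m^{1/2}\|\cL^{1/2}u\|$. We also have $w_4|z|\le1$, $w_4|t|\le|z|$ and Hardy's inequality $\|w_4u\|\lesssim\|\cL^{1/2}u\|$. The latter follows from \eqref{eq:wX} and \eqref{eq:hardy}. So
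\[
\|w_4u\|+\|w_4Au\|\lesssim\jp m^{1/2}\|\cL^{1/2}u\|,\qquad u\in D(A)\cap D(\cL)\cap L^2_m .
\]
By homogeneity, $\psi(\cL)$ preserves $D(A)$ and $\psi(\cL)A=A\psi(\cL)-2i\cL\psi'(\cL)$ there. It follows that
\[
\|w_4\psi(\cL)u\|+\|w_4\psi(\cL)Au\|\lesssim\jp m^{1/2}\|u\|,\qquad u\in D(A)\cap L^2_m .
\]
By duality $\tilde f\in D(A)$ and \eqref{eq:Af} holds.
\end{proof}

The necessary conditions come from an identity. Let $\lambda_k(E)=E/(4\theta_k)$ and $\Phi_k(E)=\rho_k^{(s-1)/2}\Phi(\rho_kE)$. Suppose that $f\in\cD$, that $\hat f$ is supported in $\lambda>0$, and that only finitely many $P_kf$ are nonzero. Put $f_k(z,E)=\widehat{P_kf}(z,\lambda_k(E))$. Change variables from $\lambda$ to $E$ in each term and apply Plancherel's theorem in $\tau$. This gives
\begin{equation}\label{eq:plan}
\int_\R\big|\Phi(\cL)\cL^{\frac{s-1}2}e^{-i\tau\cH}f(z,t)\big|^2d\tau=\frac1{32\pi s}\int_0^\infty\Big|\sum_k\frac{\Phi_k(E)}{\theta_k}e^{i\lambda_k(E)t}f_k(z,E)\Big|^2dE,
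\end{equation}
while
\begin{equation}\label{eq:plan2}
\|f\|^2=\frac1{8\pi}\int_0^\infty\sum_k\theta_k^{-1}\|f_k(\cdot,E)\|^2\,dE .
\end{equation}

\begin{lemma}\label{lem:test}
Let $W$ be a weight and $\Phi$ a symbol. Suppose that $G=W\jp N^{-\gamma}\Phi(\cL)\cL^{(s-1)/2}$ is $\cH$-smooth, and put $\overline W(z)=\int W(z,t)^2dt$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\gamma=0$, $E>0$ and $\lambda_k=\lambda_k(E)$. Let $g_k\in L^2(\R^{2d})$ be finitely many functions with $\cL_{\lambda_k}g_k=4(2k+d)\lambda_kg_k$. Then
\begin{equation}\label{eq:test}
\int_{\He^d}W^2\Big|\sum_k\frac{\Phi_k(E)}{\theta_k}e^{i\lambda_kt}g_k(z)\Big|^2dz\,dt\le4s\,\sm(G)\sum_k\frac{\|g_k\|^2}{\theta_k}.
\end{equation}
In particular, for all $a\in\R^{2d}$ and $\lambda>0$,
\begin{equation}\label{eq:gauss}
\Phi(\lambda)^2\lambda^d\int\overline W(z)e^{-2\lambda|z-a|^2}dz\lesssim\sm(G).
\end{equation}
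\item If $W$ is cylindrical, then $\overline W\in L^1_{\rm loc}(\R^{2d})$. Moreover, for $r_0>0$ and integers $j\ge4$,
\begin{equation}\label{eq:ring}
\Phi(j/r_0^2)^2\,\frac{\sqrt j}{r_0}\int_{|r-r_0|\le r_0/\sqrt j}\overline W(r)\,dr\lesssim j^{2\gamma}\,\sm(G).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that each $g_k$ is a finite sum of eigenfunctions of $N$, and hence a Schwartz function. Use \eqref{eq:plan} and \eqref{eq:plan2} with
\[
f_k(z,E')=\eta(E')(E'/E)^{d/2}g_k\big((E'/E)^{1/2}z\big),
\]
where $\eta\in C_0^\infty(0,\infty)$ and $\eta^2$ is an approximate identity at $E$. Fatou's lemma gives \eqref{eq:test}. Approximation and Fatou's lemma extend it to general $g_k$.

The function $e^{-\lambda|z|^2}$ is an eigenfunction of $\cL_\lambda$ with $k=0$. Since $\cL$ is left-invariant, each eigenfunction $g$ of $\cL_\lambda$ has a translate $g^a$, with the same eigenvalue, such that $|g^a(z)|=|g(z-a)|$. This gives \eqref{eq:gauss}.

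For (b), take $k=0$ and $g=(x_1+iy_1)^je^{-\lambda|z|^2}$. This is an eigenfunction of $\cL_\lambda$ with eigenvalue $4d\lambda$, and $Ng=-ijg$. The same argument gives
\[
\Phi(\lambda)^2\int\overline W|g|^2dz\lesssim\jp j^{2\gamma}\,\sm(G)\|g\|^2 .
\]
The choice $j=0$ shows that $\overline W$ is locally integrable. In general, under the probability measure $|g|^2dz/\|g\|^2$, the variable $\xi=2\lambda r^2$ has density $\xi^{j+d-1}e^{-\xi}/\Gamma(j+d)$. Choose $2\lambda=(j+d)/r_0^2$. By Stirling's formula the density of $r$ is then $\gtrsim\sqrt j/r_0$ for $|r-r_0|\le r_0/\sqrt j$. This proves \eqref{eq:ring}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Let $W=|z|^{-\beta}w$ and $\Phi(E)=E^{-\beta/2}$. If $G$ is smooth, then \eqref{eq:ring} with $\gamma=-\beta/2$ bounds the average of $\int w^2dt$ over $|r-r_0|\le r_0/\sqrt j$ by a constant times $\sm(G)$. Lebesgue's differentiation theorem gives $[w]^2\lesssim\sm(G)$.

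Conversely, let $[w]<\infty$. By Lemma \ref{lem:red}, it suffices to check \eqref{eq:two} with $M\lesssim\jp m^{-\beta}[w]^2$.

For $\beta=0$ this follows at once from \eqref{eq:wX}, \eqref{eq:hardy} and \eqref{eq:RX}. If also $\cH=\cL$, every constant involved is absolute.

For $\beta>0$, Lemma \ref{lem:heat}, \eqref{eq:wX} and duality give
\begin{equation}\label{eq:J}
\|WJ_bu\|\lesssim\jp m^{-\beta/2}[w]\|u\|_{\cX'},\qquad\|J_bWf\|_\cX\lesssim\jp m^{-\beta/2}[w]\|f\|
\end{equation}
for $u,f\in L^2_m$ with $Wf\in L^2$. Take $u=\cL^{-1/2}f$ with $f\in\cD\cap L^2_m$. Then $\|u\|_{\cX'}\lesssim\|f\|$ by the dual of \eqref{eq:hardy}. Letting $b\to\infty$ gives the first bound in \eqref{eq:two}.

The operator $\widetilde\cR=(\cL/E)^\beta\cR_E$ satisfies \eqref{eq:RX}. Indeed, it has the same form as $\cR_E$, with $\rho_k^\beta\alpha_k$ and $K^\beta\chi(K)$ in place of $\alpha_k$ and $\chi(K)$. It is spectrally supported in a compact subset of $(0,\infty)$, so
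\[
E^{-\beta}\jp{\cR_EWf,Wg}=\lim_{b\to\infty}\jp{\widetilde\cR J_bWf,J_bWg}.
\]
Together with \eqref{eq:J}, this gives the second bound in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The three cases correspond to the symbols
\[
\Phi(E)=(E/\jp E)^{(1-s)/2},\qquad\Phi(E)=E^{1/2}\jp E^{-1/4},\qquad\Phi(E)=E^{(1-\mu)/2}.
\]

\emph{Necessity.} If $\mu\le\frac12$, then $\int w_j^{2\mu}dt=\infty$ for $z\ne0$ and $j=1,\dots,4$. If $\mu>\frac12$, then $\int w_4^{2\mu}dt=c|z|^{2-2\mu}$, which is locally integrable only for $\mu<d+1$. So Lemma \ref{lem:test}(b) gives the conditions on $\mu$. With $r_0=1$, \eqref{eq:ring} gives $\Phi(j)^2\lesssim j^{2\gamma}$ for large $j$. This means $\gamma\ge\frac14$ in (ii) and $\gamma\ge\frac{1-\mu}2$ in (iii).

\emph{Sufficiency in} (i). Here $\Phi\le1$ and $[w_j^\mu]<\infty$. So \eqref{eq:two} holds with $M\lesssim1$, by \eqref{eq:wX}, \eqref{eq:hardy} and \eqref{eq:RX}.

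\emph{Sufficiency in} (ii). Let $f,g\in L^2_m$. For $i\le0$ let $\Sigma_i=\{2^{i-1}<w_3\le2^i\}$; recall that $w_3\le\min\{1,w_4\}$. The function $f_i=w_3^\mu1_{\Sigma_i}f$ belongs to $L^2_m$ and satisfies
\begin{equation}\label{eq:levels}
\|f_i\|\lesssim2^{i\mu}\|1_{\Sigma_i}f\|,\qquad\|f_i/w_4\|\lesssim2^{i(\mu-1)}\|1_{\Sigma_i}f\| .
\end{equation}
Define $g_j$ in the same way, and put $\Lambda=(\jp m/E)^{1/2}$. Lemma \ref{lem:dil} gives
\begin{equation}\label{eq:ij}
|\jp{\cR_Ef_i,g_j}|\lesssim\Lambda\,2^{(i+j)(\mu-1/2)}\|1_{\Sigma_i}f\|\|1_{\Sigma_j}g\| .
\end{equation}
Summing over $i,j\le0$, we get $\|w_3^\mu\cR_Ew_3^\mu\|\lesssim\Lambda$. Since $\Phi(E)^2\le E^{1/2}$ and $w_3^\mu\jp\cL^{-1/4}$ is bounded, \eqref{eq:two} holds with $M\lesssim\jp m^{1/2}$. This is the claim for $\gamma\ge\frac14$.

\emph{Sufficiency in} (iii). For $1\le\mu<d+1$, apply Theorem \ref{thm:char} with $\beta=\mu-1$ and $w=|z|^{\mu-1}w_4^\mu$. This weight has $[w]^2=\int(1+t^2)^{-\mu}dt<\infty$.

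Now let $\frac12<\mu<1$. Hardy's inequality $w_4^2\lesssim\cL$ and operator monotonicity give $w_4^{2\mu}\lesssim\cL^\mu$. This is the first bound in \eqref{eq:two}.

Define $\Sigma_i$, $f_i$ and $g_j$ as above, with $w_4$ in place of $w_3$ and $i,j\in\Z$. Then \eqref{eq:levels} and \eqref{eq:ij} still hold. On the other hand, $[w_4]^2=\pi$, so \eqref{eq:wX} and \eqref{eq:RX} give $|\jp{\cR_Ef_i,g_j}|\lesssim\|f_i/w_4\|\|g_j/w_4\|$. Altogether,
\[
|\jp{\cR_Ef_i,g_j}|\lesssim e_{i+j}\|1_{\Sigma_i}f\|\|1_{\Sigma_j}g\|,\qquad e_l=\min\big\{2^{l(\mu-1)},\Lambda2^{l(\mu-1/2)}\big\}.
\]
The two expressions agree when $2^l=\Lambda^{-2}$, and $e_l$ decays geometrically on both sides. Hence $\sum_le_l\lesssim\Lambda^{2-2\mu}$. Schur's test gives $\|w_4^\mu\cR_Ew_4^\mu\|\lesssim(\jp m/E)^{1-\mu}$. So \eqref{eq:two} holds with $M\lesssim\jp m^{1-\mu}$, which is the claim for $\gamma\ge\frac{1-\mu}2$.
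\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Throughout, $\Phi=1$. Part (i) follows from \eqref{eq:gauss} as $\lambda\to\infty$.

(ii) Since $w$ preserves each $L^2_m$, we may assume $f\in L^2_m$. By symmetry and approximation, we may also assume that \eqref{eq:plan} applies to $f$. Only indices $k$ with $2k+d-m\ge1$ occur. For these, put
\[
q_k=\frac{2\lambda_k(E)|z|^2}{2k+d-m}\sim\frac{E|z|^2}{(2k+d)(2k+d-m)} .
\]
Each spherical component of $f_k(\cdot,E)$ is a multiple of one function $\psi_{n,\lambda_k(E)}$, with $b_n=2k+d-m$. So Lemma \ref{lem:loc} gives
\[
\int|f_k(z,E)|^2\,\Omega(q_k)^{-1}dz\lesssim\|f_k(\cdot,E)\|^2 .
\]
The factor $2k+d-m$ increases with $k$. Hence the indices with $2^i\le q_k<2^{i+1}$ have comparable values of $2k+d$, and the sum of $\theta_k^{-1}$ over them is $O(1)$. It follows that $\sum_k\Omega(q_k)/\theta_k\lesssim1$, uniformly in $z$, $E$ and $m$.

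By the Cauchy--Schwarz inequality, the integrand on the right of \eqref{eq:plan} is $\lesssim\sum_k|f_k|^2/(\theta_k\Omega(q_k))$. This bound does not depend on $t$. Integrating against $w^2\,dz\,dt$ and using \eqref{eq:plan2}, we obtain $\sm(G)\lesssim[w]^2$.

(iii) Here $\theta_k=2k+d$. Let $\mathcal P$ be a finite set of primes $p\ge5$, and let $S=\sum_{p\in\mathcal P}p^{-1}$. For $p\in\mathcal P$ choose $k$ with $2k+d=dp$, and take $E=8\pi d$. Then $\lambda_k=2\pi/p$, and \eqref{eq:test} becomes
\begin{equation}\label{eq:primes}
\int w^2\Big|\sum_{p\in\mathcal P}\frac{e^{2\pi it/p}g_p(z)}p\Big|^2dz\,dt\lesssim\sm(G)\sum_{p\in\mathcal P}\frac{\|g_p\|^2}p
\end{equation}
for all $g_p\in\ker(\cL_{2\pi/p}-E)$.

We first choose the $g_p$ so that their moduli overlap. Fix a Schwartz function $e_p$ of norm $1$ in each of these eigenspaces, and let $e_p^a$ be its translates, as in the proof of Lemma \ref{lem:test}. Let $\Gamma=\{a\in h\Z^{2d}:|a|\le2R\}$. For $h$ small and $R$ large, Riemann sums give
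\[
\sum_{a\in\Gamma}|e_p(z-a)|^2\ge\tfrac12h^{-2d}\qquad(|z|\le R,\ p\in\mathcal P).
\]
Let $g_p=\sum_{a\in\Gamma}\pm e^a_p$ with independent random signs. Then $\mathbb E\|g_p\|^2=\#\Gamma\lesssim(R/h)^{2d}$. By Khintchine's inequality, $\mathbb E|g_p(z)|\gtrsim h^{-d}$ for $|z|\le R$. Hence
\[
\mathbb E\int_{|z|\le R}\Big(\sum_p\frac{|g_p|}p\Big)^2dz\gtrsim S^2(R/h)^{2d}\gtrsim S\,\mathbb E\sum_p\frac{\|g_p\|^2}p .
\]
So there is $c>0$, depending only on $d$, and a choice of signs such that
\begin{equation}\label{eq:signs}
\int_{|z|\le R}\Big(\sum_p\frac{|g_p|}p\Big)^2dz>cS\sum_p\frac{\|g_p\|^2}p .
\end{equation}

We next align the phases. By the Chinese remainder theorem, for each $z$ there is a least integer $t(z)\ge0$ such that $|\arg(e^{2\pi it(z)/p}g_p(z))|\le\pi/p$ for all $p\in\mathcal P$ with $g_p(z)\ne0$. The function $t(z)$ is measurable. For $|t-t(z)|\le\frac14$, the arguments of the numbers $e^{2\pi it/p}g_p(z)$ are at most $3\pi/10$ in absolute value. Their real parts are therefore at least $\frac12|g_p(z)|$.

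Let $W_{\mathcal P}$ be the indicator function of $\{|z|\le R,\ |t-t(z)|\le\frac14\}$. By \eqref{eq:primes} and \eqref{eq:signs}, any weight with $w^2\ge\delta W_{\mathcal P}$ has $\sm(G)\gtrsim\delta S$. Since $\sum p^{-1}$ diverges, there are sets $\mathcal P_j$ with $S\ge4^j$. Define $w^2=\sum_{j\ge1}2^{-j}W_{\mathcal P_j}$. Then $w\le1$ and $[w]^2\le\frac12$, while $\sm(G)\gtrsim2^j$ for every $j$.
\end{proof}

\begin{remark}\label{rem:s}
If $s<1$ and a weight $w$ is itself $\cH$-smooth, then \eqref{eq:gauss} holds with $\Phi(\lambda)^2=\lambda^{1-s}$. Letting $\lambda\to\infty$ gives $w=0$ almost everywhere. Also, Theorem \ref{thm:char} fails for $\beta\ge d$: for $w=1_{\{|t|\le1\}}$, the local integrability in Lemma \ref{lem:test}(b) does not hold.
\end{remark}

\appendix
\section{The fractional powers of the sublaplacian}\label{app}

For $\cH=\cL^s$ we have $\theta_k=2k+d$. With our vector fields, the conformally invariant power of Branson, Fontana and Morpurgo \cite{BFM}, normalized by $\cL_1=\cL$, is
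\[
\cL_s=(8|T|)^s\sum_{k\ge0}\frac{\Gamma\big(k+\frac{d+1+s}2\big)}{\Gamma\big(k+\frac{d+1-s}2\big)}P_k,\qquad0<s<d+1 .
\]
Thus $\cL_s=\cK^s$ with
\[
\theta_k=2\bigg(\frac{\Gamma\big(k+\frac{d+1+s}2\big)}{\Gamma\big(k+\frac{d+1-s}2\big)}\bigg)^{1/s}.
\]
These numbers are positive because $s<d+1$. By Stirling's formula, the quotient of Gamma functions is $k^s(1+O(k^{-1}))$. So $\theta_k=2k+O(1)$, and \eqref{eq:H} holds.

\begin{thebibliography}{99}

\bibitem{BBG} H. Bahouri, D. Barilari and I. Gallagher, \emph{Strichartz estimates and Fourier restriction theorems on the Heisenberg group}, J. Fourier Anal. Appl. 27 (2021); arXiv:1911.03729.

\bibitem{BGX} H. Bahouri, P. G\'erard and C.-J. Xu, \emph{Espaces de Besov et estimations de Strichartz g\'en\'eralis\'ees sur le groupe de Heisenberg}, J. Anal. Math. 82 (2000), 93--118.

\bibitem{BRV} J. A. Barcel\'o, A. Ruiz and L. Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. 150 (1997), 356--382.

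\bibitem{BF} D. Barilari and S. Flynn, \emph{Refined Strichartz estimates for sub-Laplacians in Heisenberg and $H$-type groups}, arXiv:2501.04415.

\bibitem{BFM} T. P. Branson, L. Fontana and C. Morpurgo, \emph{Moser--Trudinger and Beckner--Onofri's inequalities on the CR sphere}, Ann. of Math. 177 (2013), 1--52.

\bibitem{DA} P. D'Ancona, \emph{Kato smoothing and Strichartz estimates for wave equations with magnetic potentials}, Comm. Math. Phys. 335 (2015), 1--16.

\bibitem{FMRS0} L. Fanelli, H. Mizutani, L. Roncal and N. M. Schiavone, \emph{Non-existence of radial eigenfunctions for the perturbed Heisenberg sublaplacian}, arXiv:2310.18050.

\bibitem{FMRS} L. Fanelli, H. Mizutani, L. Roncal and N. M. Schiavone, \emph{Uniform resolvent estimates, smoothing effects and spectral stability for the Heisenberg sublaplacian}, arXiv:2409.11943.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

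\bibitem{GL} N. Garofalo and E. Lanconelli, \emph{Frequency functions on the Heisenberg group, the uncertainty principle and unique continuation}, Ann. Inst. Fourier 40 (1990), 313--356.

\bibitem{HK} M. Hansmann and D. Krej\v ci\v r\'{\i}k, \emph{The abstract Birman--Schwinger principle and spectral stability}, J. Anal. Math. 148 (2022); arXiv:2010.15102.

\bibitem{JP} A. Jensen and P. Perry, \emph{Commutator methods and Besov space estimates for Schr\"odinger operators}, J. Operator Theory 14 (1985), 181--188.

\bibitem{Ka} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{KY} T. Kato and K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989), 481--496.

\bibitem{Mu} D. M\"uller, \emph{A restriction theorem for the Heisenberg group}, Ann. of Math. 131 (1990), 567--587.

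\bibitem{SW} E. M. Stein and G. Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. 7 (1958), 503--514.

\bibitem{Su} M. Sugimoto, \emph{Global smoothing properties of generalized Schr\"odinger equations}, J. Anal. Math. 76 (1998), 191--204.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
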